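# Transverse instability of periodic Schrödinger waves at every amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audiard and Rodrigues proved that plane periodic waves of nonlinear Schrödinger equations in dimension $d\ge2$ are spectrally unstable in nondegenerate small-amplitude and large-period regimes. They asked whether all such waves are unstable. We prove that they are for all focusing semilinear equations and for a class of defocusing ones containing every power nonlinearity. For any quasilinear dispersion and a generic potential, we prove that every nonvanishing wave is unstable. An explicit quasilinear example shows that "generic" cannot be dropped. We also remove the nondegeneracy hypothesis from the large-period theorem.

## 1. Introduction

Consider, for $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ and $d\ge2$,
$$
iu_t=-\operatorname{div}\big(\kappa(|u|^2)\nabla u\big)+\kappa'(|u|^2)|\nabla u|^2u+2W'(|u|^2)u, \tag{1}
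$$
where $\kappa>0$ and $W$ are smooth and real. A *wave* is a solution $e^{-i\Omega t}\phi(x-ct)$ such that $|\phi|$ is nonconstant with minimal period $2\ell$ and $\phi(x+2\ell)=e^{i\Theta}\phi(x)$ for some real $\Theta$. It is *nonvanishing* if $\phi$ has no zero; this is the class analysed in [1].

A wave is *unstable* if the linearization about it, in the moving and rotating frame, has $L^2(\mathbb R^d)$-spectrum in the open right half-plane. Otherwise it is *stable*. This spectrum is the set of all Bloch–Fourier eigenvalues, with Floquet exponent $\xi$ and transverse frequency $\eta$ [1, §3.1]. We say that there is a *real instability at $\xi$* if there is a positive eigenvalue for all $|\eta|$ in some open interval. The exponent $\xi=0$ corresponds to co-periodic perturbations, and $\xi=\pi$ to period doubling.

### Previous results

Audiard and Rodrigues [1] proved instability in two limits:

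* at small amplitude, when certain explicit indices do not vanish;
* at large period, when the limiting solitary wave satisfies the slope condition $\partial_c^2\Theta_{(s)}\neq0$.

They left open whether every wave is unstable, "even for semilinear versions" of (1). Courant [2] has since proved instability for two-pulse waves of large period, also under a nondegeneracy condition.

Away from these limits, Hakkaev, Stanislavova and Stefanov [3] treated explicit real profiles of the focusing quadratic and cubic equations. Bittencourt Moraes and Natali [4] treated real profiles obtained by constrained minimization for focusing powers. Leisman, Bronski, Johnson and Marangell [5] derived long-wave instability criteria and evaluated them numerically. For the cubic equation, whose profiles are explicit, there are also studies of trivial-phase waves [6], numerical evidence for nontrivial phase [7], and Whitham-theory computations [8]. To my knowledge, no previous theorem covers all waves of a non-cubic nonlinear equation.

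### New results

**Theorem A.** *Consider a wave of $iu_t+\Delta u=f(|u|^2)u$. Suppose that on the range of $\rho=|\phi|^2$ either*

* *(F) $f'\le0$, or*
* *(D) $f'\ge0$ and $\rho f'(\rho)$ is nondecreasing.*

*If $f$ is not constant on this range, the wave has a real instability at $\xi=0$ or at $\xi=\pi$.*

If $f$ is constant on the range, the linearization is a free Schrödinger equation and the wave is stable. Theorem A has no restriction on amplitude, period, speed or phase, and no nondegeneracy hypothesis. It covers $f=\pm\rho^p$ for all $p>0$, sums of powers with a common sign, focusing saturable nonlinearities, and the nonvanishing waves of $f=\pm\log\rho$. If $\phi$ has zeros, all we need at $\rho=0$ is that $u\mapsto f(|u|^2)u$ be $C^1$.

**Theorem B.** *Fix any smooth $\kappa>0$. There is a residual set of potentials $W\in C^\infty([0,\infty))$ for which every nonvanishing wave of (1) is unstable.*

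The topology is that of locally uniform convergence of all derivatives. The semilinear case $\kappa\equiv1$ is included.

**Theorem C.** *Suppose $\kappa(\rho)=\rho$ and $W(\rho)=-\rho^2/8$ for $\rho\ge1$. For $a_1>a_2>1$, a continuous square root $\phi$ of $a_1\cos x+ia_2\sin x$ is a stable wave in every dimension. Its linearized flow is unitary on $L^2(\mathbb R^d)$.*

**Theorem D.** *For every $\kappa$ and $W$, waves in the large-period regime of [1] have real instabilities at both $\xi=0$ and $\xi=\pi$. No slope condition is needed.*

Thus the question of [1] has a positive answer for all power nonlinearities and for generic equations, and a negative answer for the full class (1). I do not decide it for each individual semilinear equation outside (F) and (D).

The proofs work at a finite transverse frequency, whereas [1] expands near zero frequency. They compare the ground states of the energy Hessian in different symmetry classes.

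## 2. The spectral problem

### 2.1. Quadratic forms

Let the wave be nonvanishing. With $u=e^{-i\Omega t}v(t,x-ct,y)$, equation (1) becomes $iv_t=\frac12E'(v)$, where
$$E(v)=\int \kappa|\nabla v|^2+2W-\Omega|v|^2-c\operatorname{Im}(\bar vv_x).$$
Write $v=\sqrt\rho\,e^{i\vartheta}$ and define $z=z(\rho)$ by $dz/d\rho=\frac12\sqrt{\kappa/\rho}$. For constants $j,e$, introduce the following functions of $z$:
$$\tau=\kappa\rho,\qquad \nu=\frac{j+c\rho/2}{\tau},\qquad G=2W-\Omega\rho-\tau\nu^2+e .$$
The density of $E$ equals
$$|\nabla z|^2+\tau|\nabla_y\vartheta|^2+\tau(\vartheta_x-\nu)^2+G+2j\vartheta_x-e .$$
For suitable $j,e$ the profile satisfies
$$\vartheta'=\nu(z),\qquad z'^2=G(z),\qquad z''=\tfrac12G_z(z).$$
Place a turning point at $x=0$. Then $z$ is even about $0$ and about $\ell$, $z'\ne0$ on $(0,\ell)$, and $z''(0),z''(\ell)\neq0$. Put
$$U=\tfrac12G_{zz},\qquad m=-\nu_z,\qquad b=\tfrac12\rho_z>0 .$$

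Perturb $(z,\vartheta)$ by $e^{-i\omega t+i\eta\cdot y}(A,B)(x)$ and set $s=|\eta|^2$. The linearized equations are
$$
P=\tau(B'+mA),\qquad -A''+(U+s)A+mP=i\omega bB,\qquad -P'+s\tau B=-i\omega bA. \tag{2}
$$
We seek $\psi=(A,B)$ in the space $H^1_\xi$ of $H^1_{\rm loc}$ functions with $\psi(x+2\ell)=e^{i\xi}\psi(x)$. Instability means that there is a nonzero solution with $\xi\in\mathbb R$, $s\ge0$ and $\operatorname{Im}\omega>0$.

The solutions form the kernel of $\mathsf h=\mathsf q+s\mathsf n-\omega\mathsf k$, where the Hermitian forms
$$
\mathsf q=\int |A'|^2+U|A|^2+\tau|B'+mA|^2,\qquad
\mathsf n=\int|A|^2+\tau|B|^2,\qquad
\mathsf k=2\int b\operatorname{Im}(A\bar B)
$$
are integrated over one period.

For fixed real $\xi$ and $s$, the frequencies $\omega$ with nontrivial kernel form a discrete set. Indeed, they are the zeros of the entire function $\det(\mathcal M(\omega)-e^{i\xi})$, where $\mathcal M$ is the monodromy matrix of (2). For $\omega=i\lambda$ with $\lambda>0$, testing against $(A+\sqrt\tau B,\ B-A/\sqrt\tau)$ gives a real part at least $c_0\|\psi'\|^2+(c_0\lambda-C)\|\psi\|^2$, with $c_0>0$. So this entire function is nonzero for large $\lambda$.

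For real $\omega$, the values of $s$ with nontrivial kernel are the eigenvalues of a self-adjoint problem with compact resolvent. From now on "eigenvalue" refers to $s$. The largest one is
$$\sigma(\xi,\omega)=\max_{H^1_\xi\setminus0}\frac{\omega\mathsf k-\mathsf q}{\mathsf n}.$$

Part (a) of the next lemma is a version of the Rousset–Tzvetkov criterion [9]. Part (b) is a standard Krein signature argument.

**Lemma 1.** *(a) If $\xi\in\{0,\pi\}$ and $\sigma(\xi,0)$ is positive and simple, there is a real instability at $\xi$.*

*(b) If the wave is stable, then $\mathsf k$ is nondegenerate on $\ker\mathsf h$ for all real $\xi,\omega$ and all $s>0$.*

*Proof.* (a) The eigenvalue continues to a holomorphic function $s(\omega)$. It is real for real $\omega$, and even by complex conjugation. Let $\psi$ be a real eigenfunction at $\omega=0$, and choose a real $\tilde\psi$ with $\mathsf k(\psi,i\tilde\psi)>0$. Testing with $\psi+i\epsilon\omega\tilde\psi$, for a small fixed $\epsilon>0$, shows that $s''(0)>0$. Thus
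$$s(i\lambda)=s(0)-\tfrac12s''(0)\lambda^2+O(\lambda^4)$$
is real, and it fills an interval of positive numbers as $\lambda$ ranges over small positive values.

(b) By Rellich's theorem [10, Ch. VII], the eigenvalue $s$ splits into holomorphic branches in $\omega$, real on the real axis. Their slopes are the eigenvalues of $\mathsf k$ relative to $\mathsf n$ on $\ker\mathsf h$. No branch is constant, by discreteness. A branch with zero slope therefore takes some nearby positive value at a pair of nonreal conjugate frequencies. This contradicts stability. ∎

### 2.2. Four sectors

At $\omega=0$, the reflection $(A,B)(x)\mapsto(A(-x),-B(-x))$ splits the problems $\xi=0$ and $\xi=\pi$ into four problems for real pairs $(A,B)\in H^1(0,\ell)^2$:

| Sector | Constraints | Floquet exponent |
|---|---|---|
| $AA$ | $A(0)=A(\ell)=0$ | $0$ |
| $BB$ | $B(0)=B(\ell)=0$ | $0$ |
| $AB$ | $A(0)=B(\ell)=0$ | $\pi$ |
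| $BA$ | $B(0)=A(\ell)=0$ | $\pi$ |

Eigenfunctions also satisfy the natural conditions: $P=0$ where $A=0$ is imposed, and $A'=0$ where $B=0$ is imposed. In a sector, the forms are integrated over $(0,\ell)$. Let $\sigma_{BB},\sigma_{AB},\sigma_{BA}$ be the maxima of $-\mathsf q/\mathsf n$ in these sectors, and let $T[A]=\int_0^\ell A'^2+UA^2$.

**Lemma 2.** *We have $T\ge0$ on $H^1_0(0,\ell)$, so $\mathsf q\ge0$ on $AA$. Each of $AB$ and $BA$ has exactly one positive eigenvalue, counted with multiplicity. Its eigenfunction has $A\neq0$ at the endpoint where $A$ is free. Consequently:*

1. *if $\sigma_{AB}\ne\sigma_{BA}$, there is a real instability at $\xi=\pi$;*
2. *if $\sigma_{BB}$ is positive and simple in $BB$, there is a real instability at $\xi=0$.*

*Proof.* The function $z'$ solves $A''=UA$ and vanishes exactly at the endpoints. It is therefore the Dirichlet ground state, and $T\ge0$ on $H^1_0$.

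Next, $T(z',\chi)=[z''\chi]_0^\ell$. Hence $T[A]<0$ for some $A=z'+\epsilon\chi$ with $A(0)=0$. Taking $B=\int_x^\ell mA$ gives $\mathsf q<0$ in $AB$. On the other hand, $\mathsf q\ge0$ on the hyperplane $A(\ell)=0$ of $AB$. This proves the claims for $AB$, and $BA$ is symmetric. The two consequences follow from Lemma 1(a). ∎

## 3. Theorem A: real profiles and the focusing case

Here $\kappa=1$ and $f=2W'$. Multiplying $v$ by $e^{-icx/2}$ and changing $\Omega$ reduces to $c=0$. Then
$$\phi''=V\phi,\qquad V=f(\rho)-\Omega,\qquad j=\operatorname{Im}(\bar\phi\phi').$$
After reflecting $x$ we may assume $j\ge0$.

### 3.1. The case $j=0$

If $\phi$ is nonvanishing, then $m=0$ and the forms decouple. So $\sigma_{BB}$ is minus the lowest Neumann eigenvalue of $T$. It is positive and simple, and Lemma 2 applies.

If $\phi$ has a zero, we may take $\phi$ real, and its zeros are $2\ell$ apart. In Cartesian coordinates the Hessian is $L_+\oplus L_-$, with
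$$L_-=-\partial_x^2+V,\qquad L_+=L_-+2\rho f'(\rho).$$
On $2\ell$-periodic functions, $|\phi|$ has zero $L_-$-energy but is not $C^1$. So the lowest eigenvalue of $L_-$ is negative. The lowest eigenvalues of $L_\pm$ are simple. They are different, because $\rho f'$ has one sign and is not identically zero. The proof of Lemma 1(a) applies unchanged in these coordinates and gives a real instability. Its exponent is $\xi=\pi$, since $\phi(x+2\ell)=-\phi(x)$.

### 3.2. The case $j>0$ under (F)

Now $\phi$ is nonvanishing. With $R=\sqrt\rho$ and $w=2\rho f'(\rho)$,
$$z=R,\quad \tau=\rho,\quad m=\frac{2j}{R^3},\quad U=V+w-\frac{3j^2}{\rho^2},\quad \frac{R''}{R}=V+\frac{j^2}{\rho^2}.$$
Put $\alpha=A/R$ and $\chi=\phi(\alpha+iB)$, and identify $\mathbb C$ with $\mathbb R^2$. In every sector $R'$ and $\alpha B$ vanish at both endpoints. Integration by parts therefore gives
$$
\mathsf q=\int_0^\ell\rho(\alpha'^2+B'^2)+4j\alpha B'+w\rho\alpha^2
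=\int_0^\ell|\chi'|^2+V|\chi|^2+2f'(\rho)(\phi\cdot\chi)^2. \tag{3}
$$
Also $\mathsf n=\int_0^\ell\rho(\alpha^2+B^2)=\int_0^\ell|\chi|^2$.

Assume (F). Let $\rho$ be maximal at $0$, take $\vartheta(0)=0$, and write $\phi=\phi_1+i\phi_2$. On $[0,\ell]$ we have $\vartheta'>0$ and $V'\ge0$.

*We claim that $\vartheta(\ell)<\pi/2$.* Otherwise $\vartheta(x_0)=\pi/2$ for some $x_0\in(0,\ell]$. Integrating
$$(\phi_1'\phi_2'-V\phi_1\phi_2)'=-V'\phi_1\phi_2$$
and using $\phi_1'(0)=\phi_2(0)=\phi_1(x_0)=0$, we obtain
$$0\le-\frac{j\rho'(x_0)}{2\rho(x_0)}=\phi_1'(x_0)\phi_2'(x_0)=-\int_0^{x_0}V'\phi_1\phi_2\le0 .$$
Hence $x_0=\ell$ and $V'\equiv0$, contrary to the hypothesis on $f$. This proves the claim. In particular $\phi_1,\phi_2>0$ on $(0,\ell]$.

The sector $BB$ consists of those $\chi$ that are parallel to $\phi$ at both endpoints. The choice $\chi=\phi$ gives $\mathsf q=2\int f'\rho^2<0$, so $\sigma_{BB}>0$.

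Suppose $\sigma_{BB}$ is multiple. Then some maximizer $\chi\ne0$ has $\chi(0)=0$. The pair $(|\chi_1|,|\chi_2|)$ still lies in $BB$, and by (3) its energy is no larger. So we may assume $\chi_1,\chi_2\ge0$. The Euler–Lagrange equation and the natural boundary condition give
$$-\chi_1''+(V+\sigma_{BB}+2f'\phi_1^2)\chi_1=-2f'\phi_1\phi_2\chi_2\ge0,\qquad\chi_1(0)=\chi_1'(0)=0 .$$
Gronwall's inequality yields $\chi_1\equiv0$. Then $\chi_2$ vanishes on an interval where $f'(\rho)\neq0$, so $\chi\equiv0$ by ODE uniqueness. This is a contradiction. Thus $\sigma_{BB}$ is simple, and Lemma 2 applies. ∎

## 4. Theorem A: the defocusing case

Assume (D) and $j>0$, and let $\rho$ be minimal at $0$. Use the new variable $t=\int_0^x2j/\rho\in[0,L]$, with dots for $t$-derivatives. Set
$$r=\frac{\rho^2}{4j^2},\qquad\mu=wr .$$
Both $w$ and $\mu$ are nonnegative and nondecreasing. By (3), $\mathsf q+s\mathsf n=2jQ_s$, where
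$$Q_s=T_0[\alpha]+\int_0^L(\dot B+\alpha)^2+sr(\alpha^2+B^2),\qquad T_0[\alpha]=\int_0^L\dot\alpha^2+(\mu-1)\alpha^2 .$$
After dividing $P$ by $2j$, the eigenvalue equations are
$$\dot B=P-\alpha,\qquad\dot P=srB,\qquad\ddot\alpha=(\mu-1+sr)\alpha+P. \tag{4}$$
By Lemma 2, $T_0\ge0$ on $H_0^1(0,L)$. The function $F=R'/R$ is positive on $(0,L)$ and satisfies
$$\ddot F=(\mu-1)F,\qquad F(0)=F(L)=0,\qquad\dot F(0)>0>\dot F(L).$$

**Lemma 3.** *If $\sigma_{BB}>0$, it is simple.*

*Proof.* Let $h_0$ solve $\ddot h_0=(\mu-1)h_0+1$ with $h_0(0)=\dot h_0(0)=0$. Then $F\dot h_0-\dot Fh_0=\int_0^tF$, so $h_0/F$ increases from $0$ and $h_0\ge0$. Moreover
$$\frac d{dt}\big(\dot h_0\dot F-(\mu-1)h_0F-F\big)=-\dot\mu h_0F\le0 .$$
Integrating gives $\dot h_0(L)\dot F(L)\le0$, that is, $\dot h_0(L)\ge0$. So for some $c_0\ge0$ the function $h=h_0+c_0F$ satisfies
$$\ddot h=(\mu-1)h+1,\qquad h\ge0,\qquad h(0)=0,\qquad\dot h(0)\ge0,\qquad\dot h(L)=0.$$
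Integrating this equation,
$$H:=\int_0^L h=L+\dot h(0)+\int_0^L\mu h\ \ge L .$$

On the space $\{\alpha(0)=0\}$ we have $T_0(h,\alpha)=-\int\alpha$, and in particular $T_0[h]=-H<0$. The form $T_0$ has at most one negative direction on this space, since it is nonnegative on $H^1_0$. It is therefore nonnegative on the $T_0$-orthogonal complement $\{\int\alpha=0\}$ of $h$. Decomposing $\alpha$ accordingly gives
$$T_0[\alpha]\ge-\frac1H\Big(\int\alpha\Big)^2\ge-\frac1L\Big(\int\alpha\Big)^2\qquad\text{if }\alpha(0)=0 .$$
In $BB$, Cauchy–Schwarz gives $\int(\dot B+\alpha)^2\ge\frac1L(\int\alpha)^2$. Hence $Q_0\ge0$ on the hyperplane $\alpha(0)=0$ of $BB$, and $BB$ has at most one positive eigenvalue. ∎

The next lemma replaces the positivity argument of §3.2.

**Lemma 4.** *If $\sigma_{BB}\le0$, the components $B$ of the top eigenfunctions in $AB$ and $BA$ have no zero in $(0,L)$.*

*Proof.* This proof uses $\mu\ge0$ but no monotonicity. By the symmetry $(t,B)\mapsto(L-t,-B)$, it suffices to treat $AB$.

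For $s\ge0$, consider the two-dimensional space of solutions of (4) with $\alpha(0)=P(0)=0$. Let $\zeta_{\rm I},\zeta_{\rm II}$ be its basis with $(\dot\alpha(0),B(0))=(1,0)$ and $(0,1)$, respectively. Write $[X,Y]=X_{\rm I}Y_{\rm II}-X_{\rm II}Y_{\rm I}$.

*Step 1: for $s>0$, we have $[B,\dot B]>0$ on $(0,L]$.*

Let $M=[\alpha,P]$. If $M(t_0)=0$ with $t_0>0$, a nonzero solution has $\alpha=P=0$ at both $0$ and $t_0$. The integral defining $Q_s$, taken over $[0,t_0]$, then equals $(\alpha\dot\alpha+BP)\big|_0^{t_0}=0$. But this integral is positive, since $T_0\ge0$ on $H^1_0$ and $s>0$. So $M$ has no zero in $(0,L]$. As $M\sim sr(0)t^2$ near $0$, it is positive there.

By (4), both $[P,B]$ and $[\alpha,\dot\alpha]$ vanish at $0$ and have derivative $M$. They are therefore equal to a function $K$ that is positive on $(0,L]$. Put $Z=[\alpha,B]-2K$. Then (4) gives
$$\dot Z=[\dot\alpha,B]-M,\qquad \ddot Z=(\mu-1)[\alpha,B]+2K=(\mu-1)Z+2\mu K,$$
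with $Z(0)=0$ and $\dot Z(0)=1$. Hence
$$\frac d{dt}(F\dot Z-\dot FZ)=2\mu FK\ge0 .$$
So $Z/F$ is nondecreasing from the positive value $1/\dot F(0)$, and $Z\ge0$. Finally,
$$[B,\dot B]=[\alpha,B]-K=Z+K>0.$$

*Step 2: a bound on the rotation.*

The plane curve $t\mapsto(B_{\rm II},-B_{\rm I})$ starts at $(1,0)$. By Step 1, for $s>0$ it avoids the origin and its argument $\gamma_s(t)$ increases strictly from $0$. For $s=0$ we have $B_{\rm II}\equiv1$. Thus $\gamma_s(L)$ is continuous in $s\ge0$, and $\gamma_0(L)<\pi/2$.

Suppose $\gamma_s(L)=\pi$ for some $s\in(0,\sigma_{AB}]$. Then $B_{\rm I}(0)=B_{\rm I}(L)=0$, so $\zeta_{\rm I}$ lies in both $BB$ and $AB$. Since $\sigma_{BB}\le0$,
$$0<Q_s[\zeta_{\rm I}]=\alpha_{\rm I}(L)\dot\alpha_{\rm I}(L).$$
In particular $\alpha_{\rm I}(L)\ne0$. Every element of $AB$ is therefore a multiple of $\zeta_{\rm I}$ plus some $\tilde\zeta\in AB$ with $\tilde\alpha(L)=0$. The form $Q_s$ is positive on such $\tilde\zeta\neq0$, and
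$$Q_s(\zeta_{\rm I},\tilde\zeta)=(\dot\alpha_{\rm I}\tilde\alpha+P_{\rm I}\tilde B)\big|_0^L=0 .$$
So $Q_s$ is positive on $AB\setminus0$, which contradicts $s\le\sigma_{AB}$.

Consequently $\gamma_s(L)<\pi$ at $s=\sigma_{AB}$. Any nontrivial combination of $B_{\rm I}$ and $B_{\rm II}$ then has at most one zero in $[0,L]$. For the top eigenfunction of $AB$, that zero is $L$. ∎

**End of the proof of Theorem A.** If $\sigma_{BB}>0$, apply Lemmas 3 and 2. Otherwise it suffices, by Lemma 2, to exclude $\sigma_{AB}=\sigma_{BA}=s$.

Suppose this equality holds, and let $(\alpha_1,B_1)\in AB$ and $(\alpha_2,B_2)\in BA$ be the eigenfunctions. By Lemma 4 we may take $B_1,B_2>0$ on $(0,L)$. Since $\dot P=srB$ and $P_1(0)=P_2(L)=0$, we have $P_1>0>P_2$ on $(0,L)$.

Direct differentiation shows that every solution of (4) satisfies
$$
\frac d{dt}\Big(2\alpha P-\alpha^2+\frac wsP^2+(1-\mu)B^2-2B\dot\alpha\Big)=\frac{\dot w}{s}P^2-\dot\mu B^2. \tag{5}
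$$
The expression in parentheses is a quadratic form in $(\alpha,P)$ plus one in $(B,\dot\alpha)$. At each endpoint, one of our eigenfunctions has $\alpha=P=0$ and the other has $B=\dot\alpha=0$. Polarizing (5) and integrating therefore gives
$$\int_0^L\frac{\dot w}{s}P_1P_2-\dot\mu B_1B_2=0 .$$
Both terms are nonpositive, so $w$ and $\mu=wr$ are constant. As $r$ is not constant, $w\equiv0$. This contradicts the hypothesis on $f$. ∎

## 5. Proof of Theorem B

We show that stability forces a double eigenvalue for every $\xi$ near $\pi$. Waves depend on four parameters, and five such coincidences turn out to be too many. The use of transversality to exclude multiple eigenvalues follows Uhlenbeck [11]. Section 2 remains valid for $W\in C^4$.

### 5.1. A necessary condition for stability

The antilinear involution
$$S(A,B)(x)=(\bar A(-x),-\bar B(-x))$$
preserves $H^1_\xi$ and the quadratic forms $\mathsf q,\mathsf n,\mathsf k$. For real parameters, $\ker\mathsf h$ is the complexification of its $S$-fixed part.

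**Lemma 5.** *For every nonvanishing wave, $\sigma(\xi,\cdot)$ has a unique minimizer $\omega_\xi$. Both $\omega_\xi$ and $s_\xi=\sigma(\xi,\omega_\xi)$ depend continuously on $\xi$, $W$ and the wave parameters.*

*Suppose the wave is stable, and let $E_\xi$ be the real space of $S$-fixed elements of $\ker\mathsf h$ at $(\xi,\omega_\xi,s_\xi)$. Then:*

1. *$\dim E_\xi\ge2$ whenever $s_\xi>0$.*
2. *For $\xi$ near $\pi$, we have $s_\xi>0$ and $\dim E_\xi=2$. Moreover $|A(0)|^2$, $|A(\ell)|^2$ and $\mathsf k$ form a basis of the quadratic forms on $E_\xi$.*

*Proof.* The function $\sigma$ is continuous in all its parameters and convex in $\omega$. It is not constant on any $\omega$-interval, by discreteness. Since $\mathsf k$ takes both signs on functions supported inside one period, $\sigma\ge c_0|\omega|-C$ locally uniformly in the parameters. This proves the first assertions.

If $s_\xi$ were simple, minimality would force $\mathsf k$ to vanish on its eigenfunction. So Lemma 1(b) gives statement 1.

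The function $\sigma(\pi,\cdot)$ is even, so $\omega_\pi=0$. By Lemma 2, $s_\pi=\sigma_{AB}=\sigma_{BA}>0$ has multiplicity exactly two. With the real sector eigenfunctions extended by symmetry,
$$E_\pi=\{t_1\psi_{BA}+it_2\psi_{AB}:\ t_1,t_2\in\mathbb R\}.$$
By Lemma 2, $|A(0)|^2$ and $|A(\ell)|^2$ are positive multiples of $t_1^2$ and $t_2^2$. The form $\mathsf k$ vanishes on real functions, so it is a multiple of $t_1t_2$. This multiple is nonzero by Lemma 1(b). Statement 2 now follows from statement 1 and the continuity of the spectral projection onto the top two eigenvalues. ∎

### 5.2. Reduction to a local statement

For $N\in\mathbb N$, let $K_N(W)$ be the compact set of tuples $p=(c,\Omega,j,e,z_-,z_+)$ such that
$$|c|,|\Omega|,|j|,|e|\le N,\qquad\rho(z_\pm)\in[1/N,N],\qquad z_+-z_-\ge1/N,$$
$$G(z_\pm)=0,\qquad G(z)\ge(z-z_-)(z_+-z)/N\quad\text{on }[z_-,z_+].$$
Each tuple defines a wave with turning points $z_\pm$, and every nonvanishing wave arises in this way for some $N$. Locally, $z_\pm$ are $C^1$ functions of $W$ and $(c,\Omega,j,e)$.

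Let $\mathcal G_N$ be the set of $W$ for which all waves in $K_N(W)$ are unstable. If $W_n\to W$ in $C^4$ and $p_n\in K_N(W_n)$, a subsequence of $p_n$ converges to a point of $K_N(W)$. Instability persists under perturbation, by Hurwitz's theorem applied to $\det(\mathcal M(\omega)-e^{i\xi})$. Hence $\mathcal G_N$ is $C^4$-open.

It suffices to show that $\mathcal G_N$ is dense in $\mathcal X=C^k([0,N'])$ for all $k\ge4$ and $N'>N$. Indeed, since polynomials are dense in $\mathcal X$, the set $\mathcal G_N$ is then open and dense in $C^\infty([0,\infty))$. The intersection $\bigcap_N\mathcal G_N$ is the required residual set.

The functions $W_0\in\mathcal X$ whose $k$-th derivative is nowhere differentiable are dense in $\mathcal X$. Fix one.

**Proposition 6.** *For each $p_0\in K_N(W_0)$ there are neighborhoods $\mathcal U$ of $W_0$ and $\mathcal V$ of $p_0$ with the following property. The set of $W\in\mathcal U$ having a stable wave with parameters in $\mathcal V$ is meagre in $\mathcal X$.*

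Granting this, cover $K_N(W_0)$ by finitely many such $\mathcal V$. They also cover $K_N(W)$ for $W$ near $W_0$. By Baire's theorem, $W_0$ lies in the closure of $\mathcal G_N$, and Theorem B follows.

### 5.3. Proof of Proposition 6

We may assume that the wave $p_0$ is stable. For fixed $(\omega,s)$, system (2) has at most four Floquet multipliers. So we can choose $\xi_1,\dots,\xi_5$ as in Lemma 5(2) such that the five pairs $(\omega_{\xi_i}^2,s_{\xi_i})$ are distinct. Write $E_i=E_{\xi_i}$.

Rescale the period to $1$. On the $S$-fixed part of $H^1_{\xi_i}$, the form $\mathsf h$ is real, symmetric and Fredholm. It is a $C^1$ function of $W$, of $(c,\Omega,j,e)$, and of a pair $(\omega_i,s_i)$ near $(\omega_{\xi_i},s_{\xi_i})$.

Lyapunov–Schmidt reduction gives a quadratic form $\Phi_i$ on $E_i$, which vanishes exactly when the kernel has dimension two. At the base point, the derivative of $\Phi_i$ is the derivative of $\mathsf h$ restricted to $E_i$. Together these define a local $C^1$ map
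$$\Phi=(\Phi_1,\dots,\Phi_5):\ \mathcal X\times\mathbb R^{4}\times\mathbb R^{10}\to\mathbb R^{15}.$$
By Lemma 5, every nearby stable wave produces a nearby zero of $\Phi$.

We will show that $D\Phi$ is onto at the base point. Then $\Phi^{-1}(0)$ is locally a $C^1$ manifold, and its projection to $\mathcal X$ is Fredholm of index $14-15=-1$. By the Sard–Smale theorem [12], a $C^1$ Fredholm map of negative index between separable Banach manifolds has meagre image. This gives the proposition.

Let a linear functional $(\Lambda_1,\dots,\Lambda_5)$ annihilate the range of $D\Phi$. We must show that it is zero. Each $\Lambda_i$ acts on quadratic forms on $E_i$ and is a real combination of evaluations at elements of $E_i$. Varying $\omega_i$ gives
$$\Lambda_i(\mathsf k)=0. \tag{6}$$

*Step 1: varying $W$.* Take $z$ increasing on $(0,\ell)$ and use it as the independent variable. In this proof, put $F=\sqrt G$, $a=A/F$ and $Y=F^3a_z$. System (2) becomes
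$$
a_z=\frac{Y}{F^3},\quad B_z=\frac P{\tau F}-ma,\quad Y_z=sFa+mP-i\omega bB,\quad P_z=\frac{s\tau B}F+i\omega ba. \tag{7}
$$
Up to a total derivative, the density of $\mathsf h$ with respect to $dz$ is
$$F^3|a_z|^2+\tau F|B_z+ma|^2+sF|a|^2+\frac{s\tau}F|B|^2-2\omega b\operatorname{Im}(a\bar B).$$

Vary $W$ inside a compact subset of $(\rho(z_-),\rho(z_+))$, with $(c,\Omega,j,e)$ fixed. Then $\delta F=\delta W/F$, while $z_\pm$ and the functions $\tau,m,b$ of $z$ do not change. To differentiate $\mathsf h[\psi]$ for $\psi\in E_i$, we may hold $a$ and $B$ fixed as functions of $z$. This moves $\psi$ along a differentiable curve in the rescaled $H^1$ space, which does not affect the derivative because $\psi\in\ker\mathsf h$. The two half-periods contribute equally, so
$$\delta\mathsf h[\psi]=2\int_{z_-}^{z_+}\Big(3F^{-4}|Y|^2+F^{-2}\big(\tau^{-1}|P|^2-s\tau|B|^2\big)+s|a|^2\Big)\delta F\,dz .$$

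Consider real quadratic expressions $g$ in $(a,B,Y,P)$ and their conjugates, with coefficients smooth in $z$ and polynomial in $(\omega,s)$. Put $\langle g\rangle(z)=\sum_i\Lambda_i(g(z))$, using $(\omega,s)=(\omega_{\xi_i},s_{\xi_i})$ in the $i$-th term. Since $\delta W$ is arbitrary,
$$
3F^{-4}\langle|Y|^2\rangle+F^{-2}\langle\tau^{-1}|P|^2-s\tau|B|^2\rangle+\langle s|a|^2\rangle=0\quad\text{on }(z_-,z_+). \tag{8}
$$

*Step 2: separating powers of $F$.* The coefficients of (7) are $C^k$, so every $\langle g\rangle$ is $C^{k+1}$. By the choice of $W_0$, the function $F$ is not $C^{k+1}$ on any interval.

It follows that $F$ satisfies no nontrivial polynomial relation with $C^{k+1}$ coefficients on any interval. Otherwise choose such a relation of least degree, over all intervals. By minimality, $F$ is a simple root at some point. The implicit function theorem makes $F$ of class $C^{k+1}$ near that point, a contradiction.

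Let $\mathcal I=\{g:\langle g\rangle\equiv0\}$, a module over the smooth real functions of $z$. By (8) and the preceding paragraph, $s|a|^2\in\mathcal I$. By (7),
$$\frac d{dz}\langle g\rangle=F^{-3}\langle D_3g\rangle+F^{-1}\langle D_1g\rangle+\langle D_0g\rangle+F\langle D_{-1}g\rangle .$$
Here the $D_n$ are the following derivations, which send unlisted variables to zero:
$$D_3a=Y;\qquad D_{-1}Y=sa;\qquad D_1B=P/\tau,\quad D_1P=s\tau B;$$
$$D_0z=1,\quad D_0B=-ma,\quad D_0Y=mP-i\omega bB,\quad D_0P=i\omega ba .$$
Separating powers of $F$ again shows that each $D_n$ preserves $\mathcal I$.

*Step 3: separating the five points.* We have $D_3|a|^2=2\operatorname{Re}(\bar aY)$, and hence
$$D_{-1}D_3|a|^2=2s|a|^2,\qquad D_1D_0D_3|a|^2=2\operatorname{Re}\big(\bar a\,(ms\tau B-i\omega bP/\tau)\big).$$
Applying $D_0$ to the last expression gives $2(\omega^2b^2/\tau-sm^2\tau)|a|^2+g_1$, where $g_1$ is the real part of $\bar a$ times a linear form in $(B,P)$. Since $D_1^2g_1=sg_1$ and $D_1|a|^2=0$,
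$$(s-D_1^2)D_0D_1D_0D_3|a|^2=2s\big(\omega^2b^2/\tau-sm^2\tau\big)|a|^2 .$$

Suppose $\Pi|a|^2\in\mathcal I$ for a polynomial $\Pi(\omega,s)$. The identity for $D_{-1}D_3$ gives $s\Pi|a|^2\in\mathcal I$ and $s^2\Pi|a|^2\in\mathcal I$. Since $b>0$, the last identity then gives $s\omega^2\Pi|a|^2\in\mathcal I$. Starting from $s|a|^2$, we conclude that $s\,\Pi(s,s\omega^2)|a|^2\in\mathcal I$ for every real polynomial $\Pi$.

The five values of $(s,s\omega^2)$ are distinct and have $s>0$. Polynomial interpolation therefore gives $\Lambda_i(|a(z)|^2)=0$ for each $i$ and all $z$. Multiplying by $F^2$ and passing to the endpoints,
$$\Lambda_i(|A(0)|^2)=\Lambda_i(|A(\ell)|^2)=0.$$
Together with (6) and Lemma 5(2), this gives $\Lambda_i=0$ for each $i$. So $D\Phi$ is onto. ∎

## 6. Proofs of Theorems C and D

**Proof of Theorem C.** Where $|u|>1$, equation (1) reads
$$iu_t=-\tfrac12\,\bar u\,(\Delta+1)(u^2).$$
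Since $(\Delta+1)\phi^2=0$, the function $\phi$ is a stationary solution. Its modulus is nonconstant and larger than $1$, and $\phi(x+\pi)=i\phi(x)$. The linearized equation is
$$i\chi_t=-\bar\phi\,(\Delta+1)(\phi\chi).$$
Multiplication by $\phi$ is an automorphism of both $L^2(\mathbb R^d)$ and $H^2(\mathbb R^d)$. So the operator on the right is self-adjoint with domain $H^2$, and the flow is unitary. ∎

**Proof of Theorem D.** The large-period regime of [1, §2.5] concerns sequences of waves whose parameters converge in the following way. The limiting function $G$ is positive between a simple zero $z_*$ and a double zero $z_\infty$, both of positive density, and $G_{zz}(z_\infty)>0$. The two turning points converge to $z_*$ and $z_\infty$.

Place the turning point near $z_*$ at $x=0$. Then $\ell\to\infty$, and the profiles converge locally uniformly to a solitary wave $z_{\rm sol}$. By monotonicity of the profiles, there is a fixed $x_0$ such that $U>0$ on $[x_0,\ell]$ for all large $\ell$.

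*First, $\sigma_{AB}\to0$.* Let $\theta=0$ on $[0,x_0]$, and let $\theta$ increase linearly to $\pi/2$ on $[x_0,\ell]$. If $A(0)=0$, then $A\cos\theta\in H^1_0$, and $A\sin\theta$ is supported where $U>0$. The usual localization identity gives
$$T[A]=T[A\cos\theta]+T[A\sin\theta]-\int\theta'^2A^2\ge-\frac{\pi^2}{4(\ell-x_0)^2}\int A^2 .$$
Since $\mathsf q\ge T[A]$, the claim follows.

*Second, $\sigma_{BA}$ and $\sigma_{BB}$ stay above a positive constant.* For the solitary wave on $(0,\infty)$ we have $T[z_{\rm sol}']=0$ and $T(z'_{\rm sol},\chi)=-z''_{\rm sol}(0)\chi(0)$, with $z''_{\rm sol}(0)\neq0$. So $T[A]<0$ for some $A$ supported in an interval $[0,x_1]$.

Put $B=-\int_0^xmA$ on $[0,x_1]$, and let $B$ then return linearly to $0$ over a length $\Lambda$. This adds $O(1/\Lambda)$ to the energy. For large fixed $\Lambda$ we obtain a compactly supported pair with $B(0)=0$ and $\mathsf q<0$. For large $\ell$ it belongs to both $BA$ and $BB$, and its Rayleigh quotient converges. This proves the claim.

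Thus $\sigma_{BA}>\sigma_{AB}$ and $\sigma_{BB}>\sigma_{AB}>0$ for large $\ell$. If $\sigma_{BB}$ were multiple, one of its eigenfunctions would have $A(0)=0$. That eigenfunction would lie in $AB$, forcing $\sigma_{AB}\ge\sigma_{BB}$. So $\sigma_{BB}$ is simple, and both conclusions of Lemma 2 apply. ∎
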